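\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{notation}{Notation}

\title{A Short Proof of the Mean Field Limit of Boers and Pickl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Boers and Pickl on $N$ Newtonian particles in dimension $3$ with a pair force of size $1/|q|^{\lambda}$, $3/2<\lambda<2$, cut off at $|q|=N^{-1/3}$. The usual consistency and stability estimates, each with its own law of large numbers, are replaced by one pointwise inequality for the exponential of the pair force. A first-exit argument then shows that all particles stay within $N^{-1/3}$ of their mean-field trajectories, except with probability $CN\exp(-cN^{(2-\lambda)/3})$. The same proof compares the particles directly with the Vlasov flow without cut-off, assuming only a bounded spatial density, and gives propagation of chaos at the rate $N^{\lambda/3-1}\log N$.
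\end{abstract}

\section{Introduction}

Let $N$ identical particles move in $\R^3$ according to Newton's equations, with a pair force $f$ weighted by $1/(N-1)$. If their initial positions and momenta are drawn independently from a density $k_0$ on $\R^6$, one expects that for large $N$ they remain almost independent, with a common density solving the Vlasov equation
\begin{equation}\label{vlasov}
\partial_t k+p\cdot\nabla_q k+(f*\widetilde k_t)\cdot\nabla_p k=0,
\qquad \widetilde k_t(q)=\int k_t(q,p)\,d^3p .
\end{equation}
This property is called \emph{propagation of chaos}.

For Lipschitz forces it goes back to Braun and Hepp \cite{BH} and Dobrushin \cite{Dob}. Hauray and Jabin \cite{HJ} treated forces of size $1/|q|^\lambda$, without cut-off for $\lambda<1$ and with a cut-off of about $N^{-1/6}$ for $\lambda$ close to $2$. Boers and Pickl \cite{BP} reached the cut-off $N^{-1/3}$ for $3/2<\lambda<2$. They showed that, with probability at least $1-CN^{(2\lambda-4)/9}$, every particle stays within $N^{-1/3}$ of the mean-field trajectory with the same initial point. Our aim is a simpler proof of this theorem.

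The method of \cite{BP} has since been developed considerably. Lazarovici and Pickl \cite{LP} extended it to the Coulomb force with cut-off $N^{-\gamma}$, $\gamma<1/3$, and made the exceptional probability smaller than any power of $N$. Systems with noise are treated in \cite{CCS,HLP}, and a model for ions in \cite{GP}. Stopping times are used in \cite{Grass,FP} to reach smaller cut-offs, and in \cite{CHJ} for first order systems.

Other methods now remove the cut-off in several cases. The duality method covers locally square integrable forces \cite{BDJ} and, in the presence of a vanishing noise, all $\lambda<2$ \cite{NN}. He and Lin \cite{HL} treat the repulsive Coulomb force for smooth data and short times, with a mean square bound on the trajectories. These results need regularity of the data and do not give the maximum norm estimate considered here.

The proofs of this estimate and its variants that we know follow a common plan, set out for instance in \cite[Section 1.3]{HLP}. The difference between the microscopic and the mean-field force is split into a consistency term and a stability term. The first is controlled by a law of large numbers for the force. The second is controlled by another law of large numbers, for a cut-off majorant of the gradient of the force. These laws come from an expansion of high moments \cite{BP,LP} or from a concentration inequality \cite{HLP}. One then has to control the exceptional sets over the whole time interval and to close a Gronwall estimate.

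We do not split the force. Instead we exponentiate the pair force \emph{before} estimating the effect of a displacement. The exponential of the total force on a particle is then bounded by a product of conditionally independent factors, and it suffices to compute the mean of one factor. This takes two elementary integrals, one finite because $\lambda>3/2$ and the other because $\lambda<2$. The gradient majorant enters only through its mean, so it needs neither a cut-off nor a law of large numbers, and no Lipschitz bound for the microscopic force is ever proved. There are also no exceptional sets at intermediate times: we integrate the equation of motion up to the first exit from a deterministic tube and take one expectation.

Several ingredients are borrowed. The comparison of trajectories in the maximum norm is from \cite{BP}, as is the observation that displacements below the cut-off length can be estimated at the undisplaced point. Our tube corresponds to the exponential time weight in \cite{LP}, and first-exit times occur in the works cited above. A law of large numbers for small perturbations of an independent sample, similar in purpose to our Lemma \ref{main}, appears in \cite[Section 3]{GP}. Bounding an exponential moment by means of $e^x\le 1+x+Cx^2$ is the classical device of Bernstein. What we believe to be new is the treatment of fluctuation and displacement in the single inequality \eqref{point}, and the proof that results from it. None of the results cited above is used in the proofs.

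We work with the model of \cite{BP}.

\begin{defn}\label{model}
Fix $3/2<\lambda<2$, $a\in\R$ and a probability density $k_0$ on $\R^6$. For $N\ge2$ put $\eps:=N^{-1/3}$.
\begin{itemize}
\item[(a)] The pair forces with and without cut-off are
\[
f^N(q):=\frac{a\,q}{\max\{|q|,\eps\}^{\lambda+1}},\qquad
f^\infty(q):=\frac{a\,q}{|q|^{\lambda+1}} .
\]
For $Q=(q_1,\dots,q_N)\in\R^{3N}$, the force on particle $j$ is
\[
F_j(Q):=\frac1{N-1}\sum_{i\ne j}f^N(q_j-q_i).
\]
\item[(b)] $\Psi^N_{t,s}$ is the flow on $\R^{6N}$ of the system $\dot q_j=p_j$, $\dot p_j=F_j(Q)$.
\item[(c)] For $M\in\{N,\infty\}$, the Vlasov flow $\varphi^M_{t,s}$ on $\R^6$ and the solution $k^M_t$ of \eqref{vlasov} with force $f^M$ are coupled through
\[
\dot q=p,\qquad \dot p=f^M*\widetilde k^M_t(q),\qquad k^M_t=k_0\circ\varphi^M_{0,t}.
\]
\item[(d)] $\Phi^M_{t,s}$ is the flow on $\R^{6N}$ which applies $\varphi^M_{t,s}$ to each of the $N$ particles.
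\end{itemize}
\end{defn}

\begin{notation}
We write $|\cdot|$ for the euclidean norm and $|\cdot|_\infty$ for the largest absolute value of a coordinate. The initial point $X\in\R^{6N}$ has density $k_0^{\otimes N}$, and $\PP_0$, $\E_0$ refer to this law.
\end{notation}

\begin{rmk}\label{iid}
As in \cite{BP}, the Vlasov solution is taken as given, with a spatial density that is bounded on the time interval considered. Since $f^M$ and $\nabla f^M$ belong to $L^1+L^\infty$, the mean-field force is then bounded and Lipschitz, and $\varphi^M$ preserves volume. Hence the $N$ particles of $\Phi^M_{s,0}(X)$ are independent with density $k^M_s$, and their positions have density $\widetilde k^M_s$.
\end{rmk}

The main theorem compares the two flows with cut-off.

\begin{thm}\label{theo1}
Let $t>0$ and suppose that $\sup_{0\le s\le t}\|\widetilde k^N_s\|_\infty\le C_0$. There are constants $c,C>0$, depending only on $a,\lambda,C_0,t$, such that for all $0<\delta\le N^{-1/3}$
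\begin{equation}\label{est1}
\PP_0\Big(\sup_{0\le s\le t}\big|\Psi^N_{s,0}(X)-\Phi^N_{s,0}(X)\big|_\infty>\delta\Big)
\le CN\exp\big(-cN^{1-\lambda/3}\delta\big).
\end{equation}
\end{thm}

For $\delta=N^{-1/3}$ the right-hand side is $CN\exp(-cN^{(2-\lambda)/3})$. This is at most $C_1N^{(2\lambda-4)/9}$ with $C_1$ independent of $N$, which is Theorem 1.1 of \cite{BP}.

The cut-off can be dropped from the Vlasov flow at no cost.

\begin{thm}\label{theo2}
Let $t>0$ and suppose that $\sup_{0\le s\le t}\|\widetilde k^\infty_s\|_\infty\le C_0$. There are constants $c,C>0$, depending only on $a,\lambda,C_0,t$, such that for all $0<\delta\le N^{-1/3}$
\begin{equation}\label{est2}
\PP_0\Big(\sup_{0\le s\le t}\big|\Psi^N_{s,0}(X)-\Phi^\infty_{s,0}(X)\big|_\infty>\delta\Big)
\le CN\exp\big(-cN^{1-\lambda/3}\delta\big).
\end{equation}
\end{thm}

This contains Theorem 1.2 of \cite{BP}, without the assumption on $\nabla k_0$ made there. Both theorems imply propagation of chaos in the following metric.

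\begin{defn}
The bounded Lipschitz distance of two probability densities $k,l$ on $\R^{6n}$ is
\[
d_L(k,l):=\sup_g\Big|\int (k-l)\,g\Big| ,
\]
where $g$ ranges over the $1$-Lipschitz functions with $\|g\|_\infty\le1$.
\end{defn}

\begin{cor}\label{cor1}
For $1\le n\le N$ let $K^{(n)}_t$ be the joint density of the first $n$ particles of $\Psi^N_{t,0}(X)$. Assume the hypothesis of Theorem \ref{theo1} and put $M=N$, or that of Theorem \ref{theo2} and put $M=\infty$. Then
\[
d_L\big(K^{(n)}_t,(k^M_t)^{\otimes n}\big)\le C\sqrt n\,N^{\lambda/3-1}\log N ,
\]
where $C$ depends only on $a,\lambda,C_0,t$.
\end{cor}

Since $\lambda/3-1<-1/3<(2\lambda-4)/9$, this improves the rate in Corollary 1.1 of \cite{BP}.

\section{Proof of Theorem \ref{theo1}}\label{s2}

\begin{notation}
We put
\[
\beta:=(N-1)\,\eps^\lambda\ \ge\ \tfrac12N^{1-\lambda/3},
\]
so that $|a|/\beta$ is the largest contribution of a single particle to $F_j$. In this section $C$ denotes positive constants which depend only on $a,\lambda,C_0$ and may change from line to line.
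\end{notation}

We need one lemma, in which time plays no role. The points $q_i$ in it may depend on all the $\bar q_i$ in an arbitrary way.

\begin{lem}\label{main}
There is a constant $A>0$, depending only on $a,\lambda,C_0$, with the following property. Let $\bar Q=(\bar q_1,\dots,\bar q_N)$ consist of independent points of $\R^3$ with a common density $\rho\le C_0$. Let $Q$ be any random vector in $\R^{3N}$ on the same probability space. Then for every index $j$, every unit vector $v\in\R^3$ and every number $0<r\le\eps$,
\begin{equation}\label{moment}
\E\Big[\one_{\{|Q-\bar Q|_\infty\le r\}}\,
\exp\Big(\beta\,v\cdot\big(F_j(Q)-f^N*\rho(\bar q_j)\big)\Big)\Big]\le e^{A(1+\beta r)} .
\end{equation}
\end{lem}

We first deduce the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem \ref{theo1}]
Write $\Psi^N_{s,0}(X)=(Q(s),P(s))$ and $\Phi^N_{s,0}(X)=(\bar Q(s),\bar P(s))$. Let $D(s)$ be their distance in $|\cdot|_\infty$, and let $\B$ be the event $\sup_{0\le s\le t}D(s)>\delta$. For $1\le j\le N$ and each of the six signed coordinate vectors $v$ of $\R^3$, put
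\[
\Delta_{j,v}(s):=v\cdot\big(F_j(Q(s))-f^N*\widetilde k^N_s(\bar q_j(s))\big).
\]
We compare $D(s)$ with the deterministic radius
\[
r(s):=\delta\,e^{L(s-t)}\le\delta\le\eps,\qquad L:=A+1,\qquad 0\le s\le t.
\]

The function $D$ is continuous and $D(0)=0<r(0)$. So on $\B$ there is a first time $\tau\le t$ with $D(\tau)=r(\tau)$. This distance is not attained by a position coordinate, because
\[
|Q(\tau)-\bar Q(\tau)|_\infty\le\int_0^\tau|P(s)-\bar P(s)|_\infty\,ds\le\int_0^\tau r(s)\,ds<r(\tau).
\]
It is therefore attained by a momentum coordinate, that is, $r(\tau)=\int_0^\tau\Delta_{j,v}(s)\,ds$ for some $j,v$. As $r'=Lr$, this can be written as
\[
r(0)=\int_0^\tau\big(\Delta_{j,v}(s)-Lr(s)\big)\,ds .
\]
Multiply by $\beta$, use $x\le e^x$, and recall that $D\le r$ on $[0,\tau]$. With $b:=\beta r(0)$ we obtain, for every $X$,
\begin{equation}\label{exit}
b\,\one_{\B}\le\sum_{j,v}\int_0^t\one_{\{D(s)\le r(s)\}}\,e^{\beta\Delta_{j,v}(s)-L\beta r(s)}\,ds .
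\end{equation}
By Remark \ref{iid}, Lemma \ref{main} applies at each fixed $s$ with $\rho=\widetilde k^N_s$ and $r=r(s)$. It bounds the expectation of the integrand by $e^{A-\beta r(s)}\le e^{A-b}$. Hence
\[
b\,\PP_0(\B)\le 6Nt\,e^{A-b}.
\]
If $b\ge1$ this gives $\PP_0(\B)\le 6Nt\,e^{A-b}$, and if $b<1$ then trivially $\PP_0(\B)\le e^{1-b}$. Since $b\ge\frac12e^{-Lt}N^{1-\lambda/3}\delta$, the estimate \eqref{est1} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{main}]
Let $u:=\eps^\lambda\,v\cdot f^N$. This function is Lipschitz, and by Definition \ref{model}(a)
\[
|u(y)|\le|a|\min\{1,(\eps/|y|)^\lambda\},\qquad
|\nabla u(y)|\le\frac{2|a|\,\eps^\lambda}{\max\{|y|,\eps\}^{\lambda+1}}\quad(|y|\ne\eps).
\]
Let $|z|_\infty\le2r$, so that $|z|\le4r\le4\eps$. Every point $y'$ of the segment from $y$ to $y+z$ satisfies $|y|\le|y'|+4\eps\le5\max\{|y'|,\eps\}$. Since $|u|\le|a|$, the gradient of $e^u$ along this segment is at most $C\eps^\lambda|y|^{-\lambda-1}$. The bound $|u|\le|a|$ also gives $e^u\le1+u+Cu^2$. Therefore
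\begin{equation}\label{point}
e^{u(y+z)}\le w(y):=1+u(y)+Cu(y)^2+C\eps^\lambda r\,|y|^{-\lambda-1}
\qquad\text{whenever }|z|_\infty\le2r ,
\end{equation}
with $w(0)=+\infty$. In particular $w>0$.

Because $\lambda>3/2$ and $\lambda<2$, respectively, we have everywhere on $\R^3$
\begin{align*}
u^2*\rho&\le C_0\,a^2\eps^3\int\min\{1,|y|^{-2\lambda}\}\,d^3y\le \frac CN,\\
|\cdot|^{-\lambda-1}*\rho&\le1+C_0\int_{|y|<1}|y|^{-\lambda-1}\,d^3y\le C .
\end{align*}
Together with $1+x\le e^x$ this gives, for a constant $A=A(a,\lambda,C_0)>0$,
\begin{equation}\label{mean}
w*\rho\le\exp\big(u*\rho+A/N+A\eps^\lambda r\big).
\end{equation}

If $|Q-\bar Q|_\infty\le r$, then each coordinate of $q_j-q_i$ differs from that of $\bar q_j-\bar q_i$ by at most $2r$. So by \eqref{point}
\[
\one_{\{|Q-\bar Q|_\infty\le r\}}\,e^{\beta v\cdot F_j(Q)}
=\one_{\{|Q-\bar Q|_\infty\le r\}}\prod_{i\ne j}e^{u(q_j-q_i)}
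\le\prod_{i\ne j}w(\bar q_j-\bar q_i).
\]
The right-hand side no longer involves $Q$, and its factors are independent given $\bar q_j$. By \eqref{mean}, its conditional expectation is
\[
\big(w*\rho(\bar q_j)\big)^{N-1}\le\exp\big(\beta\,v\cdot f^N*\rho(\bar q_j)+A+A\beta r\big).
\]
Dividing by $\exp(\beta\,v\cdot f^N*\rho(\bar q_j))$ and averaging over $\bar q_j$ gives \eqref{moment}.
\end{proof}

\section{Proof of Theorem \ref{theo2}}

Lemma \ref{main} holds for every bounded density, so there is no need to compare $k^N$ with $k^\infty$. The difference $f^N-f^\infty$ vanishes for $|y|\ge\eps$ and is bounded by $|a||y|^{-\lambda}$. Thus for $\rho\le C_0$, using $N\eps^3=1$,
\[
\beta\,\big|(f^N-f^\infty)*\rho\big|
\le N\eps^\lambda\,C_0|a|\int_{|y|<\eps}|y|^{-\lambda}\,d^3y
=\frac{4\pi C_0|a|}{3-\lambda}\le4\pi C_0|a| .
\]
Hence \eqref{moment} remains true with $f^\infty*\rho$ in place of $f^N*\rho$, once $A$ is increased by $4\pi C_0|a|$. The proof of Theorem \ref{theo1} now applies word for word with $\Phi^\infty$, $\widetilde k^\infty_s$ and $f^\infty*\widetilde k^\infty_s$ in place of $\Phi^N$, $\widetilde k^N_s$ and $f^N*\widetilde k^N_s$, and yields \eqref{est2}. \qed

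\section{Proof of Corollary \ref{cor1}}

Let $Y$ and $\bar Y$ consist of the first $n$ particles of $\Psi^N_{t,0}(X)$ and $\Phi^M_{t,0}(X)$. Their densities are $K^{(n)}_t$ and $(k^M_t)^{\otimes n}$. For $0<\delta\le N^{-1/3}$, the estimate \eqref{est1} or \eqref{est2} gives
\[
d_L\big(K^{(n)}_t,(k^M_t)^{\otimes n}\big)\le\E_0\min\{2,|Y-\bar Y|\}
\le\sqrt{6n}\,\delta+2CN\exp\big(-cN^{1-\lambda/3}\delta\big).
\]
Choose $\delta=2c^{-1}N^{\lambda/3-1}\log N$. Since $\lambda<2$, this is at most $N^{-1/3}$ for $N\ge N_0(a,\lambda,C_0,t)$. The last term then equals $2C/N$, and the claim follows. For $2\le N<N_0$ it follows from $d_L\le2$ after enlarging the constant. \qed

\end{document}
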